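# Reconstructing sparse rational functions over finite fields with about one probe per term

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of functional reconstruction over finite fields is usually dominated by the number of numerical evaluations, or probes. For a rational function in $n$ variables with degree at most $D$ and $T$ terms at unknown positions, the best general bound we know of is $O(DT)$ probes. We first give a polynomial-time algorithm using $2T+O(D\min(T,nD))$ probes on average. We then go below the value $2T$, which is the cost of Ben-Or–Tiwari interpolation even for polynomials. For suitable primes and any $k\ge2$, we reconstruct the function from $(1+27/k)\,T+O(nD^4\log D)$ probes on average, in a time which is polynomial for fixed $n$ and $k$. A counting argument shows that the limiting coefficient $1$ is optimal.

## 1 Introduction

Analytic results for multi-loop amplitudes are now commonly obtained by evaluating them modulo a prime and reconstructing rational functions from the values [1,2]. FiniteFlow [3,4] automates this strategy. Since a single evaluation may involve the solution of a very large linear system, one would like to use as few as possible, ideally one for each non-vanishing coefficient of the result.

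Existing methods approach this goal when the function is dense or its monomials are known in advance. The reconstruction in FiniteFlow is dense, and the algorithm of ref. [5] is close to optimal for dense functions. For a sparse function with $T$ terms and degree $D$, the algorithms of Cuyt and Lee [6] and of van der Hoeven and Lecerf [7] use $O(DT)$ probes (see ref. [8] for a recent analysis). The balanced Zippel method [9] pays a cost of this order for each variable. FireFly [10] saves many probes by removing solved coefficients from its systems, but it needs a shift of variables in general, and its stated guarantee is the dense count. Even for polynomials, the standard sparse method [11,12] needs $2T$ probes.

In this paper, we remove the factor $D$ and then the factor $2$ from the leading term. We assume no structure of the function beyond a bound on its degree. Our results are therefore complementary to methods which exploit known singularities or relations between different functions [13].

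## 2 The reconstruction framework

In this section, we set up the problem, state our results and summarize their ingredients.

Let $f=P/Q$, where $P,Q\in\mathbb F_p[z_1,\dots,z_n]$ are non-zero, coprime and of total degree at most a known bound $D\ge2$. A *probe* returns $f(z)$ at a chosen point $z\in\mathbb F_p^n$, or an error if $Q(z)=0$. The total number $T$ of terms in $P$ and $Q$ is not known. We define

$$N=\binom{n+D}{n},\qquad V=\lceil\log_2(D+1)\rceil,\qquad \mu=\min(T,nD).$$

The algorithms are randomized and return $P$ and $Q$ up to a common constant. The bounds on probes and time hold outside a failure event, whose probability we state. Averages refer to the random choices of the algorithm, for an arbitrary fixed $f$.

**Theorem 1.** *Let $2^{nV}$ divide $p-1$. Then $f$ can be reconstructed from at most $2T+X$ probes, where $X$ has mean $O(\mu D)$. The mean running time is polynomial in $n,D,T,\log p$, and the failure probability is $O\big((T^2D+nD^3T)/p\big)$.*

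This is never worse than $O(DT)$, and it is $O(T)$ as soon as $T\ge nD^2$.

For the main result, let $R=\lceil\log_2V\rceil$ and fix primes $\ell_0,\dots,\ell_R$ with $2^tD<\ell_t\le2^{t+1}D$. These exist by Bertrand's postulate.

**Theorem 2.** *Let $k\ge2$ and $M\ge nV$ be integers. The function $f$ can be reconstructed from at most $T+X$ probes, where*

*(a) $X$ has mean at most $nVT/k+O(\mu D)$, if $2^{nV}$ divides $p-1$;*

*(b) $X$ has mean at most $27\,T/k+O(nD^4\log D)$, if $2^M\ell_0\cdots\ell_R$ divides $p-1$.*

*The mean running time is $N^{2k}$ times a polynomial in $n,D,T,k,\log p$. The failure probability is at most $N^{2k}/p$ times a polynomial in $n,D,T,k,M$, plus $O(T^2D\,2^{-M})$ in case (b).*

Taking $k=\lceil27/\epsilon\rceil$ in (b) gives $(1+\epsilon)T$ probes, up to a term independent of $T$. For fixed $\epsilon$, the time is polynomial whenever $N$ is polynomial in $T$ and $D$, which includes any fixed number of variables. Part (a) reaches the same leading term with a smaller additive term, in quasi-polynomial time for fixed $n$.

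The algorithms have three components.

- A grading of the monomials in which one term is isolated. This term fixes the relative normalization of different univariate slices without a shift of variables. Isolating weights go back to ref. [14] and have been used for GCDs and factorization in refs. [7,15,16].
- The removal of solved parts of the function from each slice, known as pruning [10,12].
- A subdivision of the monomials into nested cells, which are solved once they contain few terms. Separating monomials with roots of unity is a standard tool in sparse interpolation and sparse Fourier transforms [17,18].

Theorem 1 follows by combining the first two, known, ideas with early termination [12]. The new steps behind Theorem 2 are a way of splitting a cell which wastes at most one probe, and a bound on the number of splittings.

Points are multiplied entry by entry, and we write $y^e=\prod_iy_i^{e_i}$ and $\tau^w=(\tau^{w_1},\dots,\tau^{w_n})$. A *random point* is uniform in $(\mathbb F_p^*)^n$. We repeatedly use the Schwartz–Zippel lemma [19]: a non-zero polynomial of degree $d$ vanishes with probability at most $d/(p-1)$ when its arguments are independent and uniform in $\mathbb F_p^*$.

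In the proofs we follow the *error-free run*, in which every subroutine returns the true answer. Its sequence of steps does not depend on the random points. The actual run agrees with it unless one of the exceptional events listed below occurs, so it suffices to add their probabilities.

## 3 New algorithms

In this section, we describe the building blocks and prove the two theorems.

### 3.1 Weighted rays

Given weights $w\in\{1,\dots,K\}^n$, let $P_d$ and $Q_d$ collect the terms of $P$ and $Q$ whose exponents $e$ satisfy $w\cdot e=d$. We call the non-zero $P_d$ and $Q_d$ *components*. Their number is $C\le\min(T,2KD+2)$. On the *ray* through a point $y$ we have

$$f(y\tau^w)=\frac{P^y(\tau)}{Q^y(\tau)},\qquad P^y(\tau)=\sum_dP_d(y)\tau^d,\qquad Q^y(\tau)=\sum_dQ_d(y)\tau^d. \tag{1}$$

We call $y$ *good* if no component vanishes at $y$ and $P^y,Q^y$ are coprime up to powers of $\tau$.

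**Lemma 1.** *A random point is good except with probability $O(KD^2/p)$.*

*Proof.* The map $(y,\tau)\mapsto(y\tau^w,\tau)$ defines an automorphism of the ring of Laurent polynomials in $y$ and $\tau$. Hence $P(y\tau^w)$ and $Q(y\tau^w)$ are coprime in that ring. After dividing each by its lowest power of $\tau$, their resultant in $\tau$ is a non-zero polynomial in $y$ of degree at most $2KD^2$. The product of all components has degree at most $CD$. A point where neither vanishes is good. ∎

**Lemma 2.** *Let $y$ be good. Suppose that the weights $d$ of all components are known, and that their values at $y$ are known except for $U<C$ of them. Then $U$ probes determine the missing values, except with probability $O(UKD/p)$.*

*Proof.* We probe the ray at independent random values $\tau_1,\dots,\tau_U\in\mathbb F_p^*$. We hit a pole with probability $O(UKD/p)$. Otherwise, the equations

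$$P^y(\tau_i)-f(y\tau_i^w)\,Q^y(\tau_i)=0$$

form a square linear system for the missing values. After multiplying row $i$ by $Q^y(\tau_i)$, its columns are the values of $\tau^dQ^y(\tau)$ for each missing $P_d$, and of $-\tau^dP^y(\tau)$ for each missing $Q_d$.

These $U$ polynomials are linearly independent. Indeed, a relation among them reads $AQ^y=BP^y$, where $A$ and $B$ only contain the powers of $\tau$ of missing components. By coprimality, $(A,B)=\lambda\,(P^y,Q^y)$ for a Laurent polynomial $\lambda$. All powers in $B$ lie between the lowest and the highest power in $Q^y$, so $\lambda$ is constant. A known component gives a non-zero coefficient in $(P^y,Q^y)$ where $(A,B)$ has a zero. Thus $\lambda=0$.

The determinant of the system is therefore a non-zero polynomial in the $\tau_i$, of degree at most $2UKD$. ∎

### 3.2 Finding a normalization

Lemma 2 requires one known component. We obtain it by looking for a component with a single term, which we call the *pivot*.

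Let $\zeta$ have order $2^{nV}$ in $\mathbb F_p^*$, and define the point $\omega$ by $\omega_i=\zeta^{2^{(i-1)V}}$. For exponents of degree at most $D$, the value $\omega^e$ determines $e$. Indeed, the entries of $e$ are the digits in base $2^V$ of its discrete logarithm. Since the order of $\zeta$ is a power of two, this logarithm can be computed in polynomial time [20].

We use the following form of early termination [12].

**Lemma 3.** *Let $G$ have $\kappa\ge1$ terms and degree at most $D$. Let $v_j=G(a\omega^j)$ and $H_r=\det(v_{i+j})_{0\le i,j<r}$. Then $H_{\kappa+1}=0$, while for $r\le\kappa$ the determinant $H_r$ is a non-zero polynomial in $a$ of degree at most $rD$.*

*Proof.* Write $G=\sum_ec_ez^e$. The Cauchy–Binet formula gives

$$H_r=\sum_{|A|=r}\ \prod_{e\in A}c_ea^e\prod_{\{e,e'\}\subset A}(\omega^e-\omega^{e'})^2,$$

where $A$ runs over subsets of the support of $G$. The sum is empty for $r>\kappa$. For $r\le\kappa$, the $r$ lexicographically largest exponents give a non-zero term, whose monomial in $a$ arises from no other subset. ∎

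For random $a$, the first vanishing determinant thus reveals $\kappa$ after $2\kappa+1$ values, except with probability $O(\kappa^2D/p)$. The same values determine $G$ by the Ben-Or–Tiwari algorithm [11], which recovers $\kappa$ terms from $2\kappa$ consecutive values when the numbers $\omega^e$ are distinct and identify $e$.

An *attempt* with parameter $K$ draws $w$ uniformly from $\{1,\dots,K\}^n$, together with two random points $o$ and $a$. For each of the points $y=a,\ a\omega,\ a\omega^2$ it performs two univariate reconstructions.

1. It reconstructs $f(o+\tau(y-o))$ from $2D+1$ probes. The ratio of the denominator at $\tau=1$ and at $\tau=0$ gives $Q(y)/Q(o)$, as in ref. [21].
2. It reconstructs eq. (1) from $2KD+1$ probes, and normalizes the denominator to $Q(y)/Q(o)$ at $\tau=1$.

This gives the values at the three points of all components of $P/Q(o)$ and $Q/Q(o)$, and their weights up to a common shift. If $H_2=0$ for some component, that component is a monomial. The ratio $v_1/v_0$ then gives its exponent $e$, the value $v_0$ gives its coefficient, and $w\cdot e$ fixes the shift. From then on we absorb $Q(o)$ into $P$ and $Q$.

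We make attempts with $K=1,2,4,\dots$ until a pivot is found. Once $K\ge4nD$ we stop doubling and repeat with the same $K$.

**Lemma 4.** *The search uses $O(\mu D)$ probes on average and errs with probability $O(\mu D^2/p)$. The final $K$ is smaller than $8nD$, and the final $C$ has mean $O(\mu D)$.*

*Proof.* We first show that there is no monomial component with probability at most $\mu/K$. Two distinct exponents have equal weight with probability at most $1/K$. Hence a given term fails to be alone in its component with probability at most $T/K$.

Next, following ref. [14], consider the minimum of $w\cdot e$ over the support of $Q$, as a function of a single $w_i$. It is concave and piecewise linear with integer slopes between $0$ and $D$, so it has at most $D$ corners. If two minimizing exponents differ in entry $i$, then $w_i$ is at a corner. The minimizer is therefore unique except with probability $nD/K$.

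An attempt costs $6(K+1)D+6$ probes. The attempts with $K<4\mu$ cost $O(\mu D)$ in total. Each later one is unsuccessful with probability at most $1/4$, while $K$ at most doubles. The sum of all the values of $K$ thus has mean $O(\mu)$, which proves the bounds on the probes and on $C$.

As for errors, $P(o+\tau u)$ and $Q(o+\tau u)$ are coprime in $\mathbb F_p[o,u,\tau]$, because $o\mapsto o+\tau u$ is an automorphism. Their resultant in $\tau$, with $u=y-o$, is a non-zero polynomial in $(o,y)$ of degree at most $2D^2$. When it does not vanish, no factor cancels in step 1. The other possible errors are a pole at a probe or at $o$ or $y$, a point which is not good, and an accidental zero of $H_2$. Together, all these have probability $O(KD^2/p)$ in each attempt. Summing over the attempts gives the claim. ∎

### 3.3 Two probes per term

*Proof of Theorem 1.* We find a pivot and draw a new random point $a$. For $j=0,1,2,\dots$ we apply Lemma 2 to the ray through $a\omega^j$, treating as unknown only the components which have not been reconstructed yet. Each component is reconstructed as soon as one of its determinants $H_r$ vanishes.

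A component with $\kappa$ terms is unknown on $2\kappa+1$ rays, and costs one probe on each of them. The total is at most $2T+C$, in addition to the search for the pivot.

There are at most $2T+1$ rays, and each passes through a uniformly distributed point. Adding the probabilities in Lemmas 1–4, with $K<8nD$, gives the stated failure probability. The remaining work is linear algebra, univariate root finding and discrete logarithms to the base $\zeta$, all of which take polynomial time. ∎

### 3.4 Cells

To go below $2T$, we subdivide the components. Fix an odd integer $\ell$ such that $2^M\ell$ divides $p-1$, and vectors $x\in(\mathbb Z/\ell)^n$ and $s\in(\mathbb Z/2^M)^n$. They will be chosen in section 3.7.

The *candidates* of a component $P_d$ or $Q_d$ are the exponents of degree at most $D$ and weight $d$. A *cell of level $m$*, with $0\le m\le M$, consists of the candidates of one component with prescribed values of

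$$\beta=x\cdot e \bmod \ell,\qquad \gamma=s\cdot e\bmod 2^m.$$

For $m<M$, a cell $u$ is the disjoint union of two *children* $u_0,u_1$ of level $m+1$. We denote by $F_u$ the sum of the terms of the component which lie in $u$, and call their number $\kappa_u$ the *load* of $u$. A cell is *heavy* if $\kappa_u\ge k$, and *solved* once the polynomial $F_u$ is known. The cells of the pivot are solved from the start.

**Lemma 5.** *The following hold in the error-free run.*

*(i) If $F_u(y)$ is known for all but $U$ cells of level $m$, then $U$ probes give the missing values.*

*(ii) Suppose that $F_u(y)$ is known for all cells of level $m<M$, and that $F_{u_0}(y)$ and $F_{u_1}(y)$ are known for all but $U$ of them. Then $U$ probes give the missing values for the children.*

*Proof.* Let $\xi$ have order $\ell$, and let $\zeta_m$ have order $2^m$, with $\zeta_{m+1}^2=\zeta_m$. Define the point $h=\xi^x\zeta_m^s$. On a cell $u$ of level $m$, the number $h^e$ takes the constant value $\lambda_u=\xi^\beta\zeta_m^\gamma$. Since $\ell$ is odd, these values are distinct for the cells of one component. At $yh^i$, that component equals

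$$\sum_uF_u(y)\,\lambda_u^i. \tag{2}$$

Suppose that $U_c$ cells are missing in component $c$. Its values at $i=0,\dots,U_c-1$ determine the missing $F_u(y)$ through a Vandermonde system. Eq. (2) then gives its values for all larger $i$. We apply Lemma 2 to the rays through $y,yh,yh^2,\dots$ in this order. Component $c$ is unknown on $U_c$ rays, so we use $\sum_cU_c=U$ probes. This proves (i).

For (ii), let $\theta=\zeta_{m+1}^s$. Label the children so that $s\cdot e$ is congruent modulo $2^{m+1}$ to $\gamma$ on $u_0$ and to $\gamma+2^m$ on $u_1$. Then

$$F_u(y\theta)=\zeta_{m+1}^\gamma\big(F_{u_0}(y)-F_{u_1}(y)\big).$$

The left-hand side is known for all but $U$ cells, so we can apply (i) at $y\theta$. The sum $F_{u_0}(y)+F_{u_1}(y)=F_u(y)$ is already known. ∎

If $y$ is a random point, all the rays used here pass through uniformly distributed points, so Lemma 1 applies to them.

### 3.5 Linear fits with one spare equation

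Let $y_1,\dots,y_k$ be independent random points, and let $0\le r\le r'\le k$. Suppose that, for the two children of a cell, we know the $r+r'$ numbers

$$F_{u_0}(y_j),\ F_{u_1}(y_j)\quad(1\le j\le r),\qquad (F_{u_0}+F_{u_1})(y_j)\quad(r<j\le r'). \tag{3}$$

An *ansatz* is a pair of subsets $A_0\subset u_0$ and $A_1\subset u_1$ with

$$|A_0|<r',\qquad|A_1|<r',\qquad|A_0|+|A_1|<r+r'. \tag{4}$$

The *$(r,r')$-test* tries every ansatz, and solves the linear system for coefficients which reproduce the data (3). There are at most $N^{2k}$ ansätze. A single cell with $r'$ known values is tested in the same way, by taking $r=0$ and an empty second set.

**Lemma 6.** *For a fixed ansatz, the following holds except with probability $2kD/(p-1)$. The system has a solution if and only if $A_0$ and $A_1$ contain the supports of $F_{u_0}$ and $F_{u_1}$, and the solution is then unique.*

*Proof.* Consider sets $B_0\subset u_0$ and $B_1\subset u_1$ whose sizes obey (4) with $\le$ in place of $<$. We claim that the matrix of the system with columns $B_0\cup B_1$ has a minor, using all its columns, which is a non-zero polynomial in the $y_j$.

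Select the first $\min(r,|B_i|)$ rows belonging to $F_{u_i}$, for $i=0,1$. Complete them with the first

$$\max(|B_0|-r,0)+\max(|B_1|-r,0)$$

rows belonging to the sum. The bounds on the sizes ensure that this number is at most $r'-r$.

Order the monomials of this minor lexicographically, comparing first the exponent of $y_1$, then that of $y_2$, and so on. The largest monomial is obtained by going through the rows in order of increasing $j$ and giving each the largest unused exponent available to it. Any other assignment gives a smaller exponent to the first point $y_j$ at which it differs. The leading coefficient is therefore $\pm1$, which proves the claim.

If the ansatz contains the supports, the true coefficients solve the system, and the claim with $B_i=A_i$ gives uniqueness.

Otherwise, choose an exponent $e$ in the supports but outside the ansatz. By (4), the claim applies to the ansatz enlarged by $e$, and gives a non-zero minor $\Delta_e$. Replace the column of $e$ in this minor by the data. The result is $\sum_{e'}c_{e'}\Delta_{e'}$. Here $e'$ runs over the exponents in the supports but outside the ansatz, $c_{e'}$ is the true coefficient, and $\Delta_{e'}$ is the same minor with the column of $e'$ in place of that of $e$.

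Under the simultaneous rescaling $y_j\mapsto ay_j$, the minor $\Delta_{e'}$ is multiplied by $a^{e'}\prod_{b\in A_0\cup A_1}a^b$. These factors are distinct, so the terms of the sum cannot cancel. The sum is thus a non-zero polynomial, and wherever it does not vanish the system has no solution.

All these minors have degree at most $2kD$. ∎

In the error-free run, a test therefore succeeds exactly when the true loads satisfy (4), and it then solves the cells involved.

### 3.6 Splitting cells

After finding a pivot, we draw $y_1,\dots,y_k$ and proceed as follows.

**Level zero.** For $j=1,\dots,k$, we use Lemma 5(i) to obtain $F_u(y_j)$ for every unsolved cell of level $0$, and we test each such cell with its $j$ values. A cell with $\kappa_u<k$ is solved after $\kappa_u+1$ probes. A heavy cell uses $k$ probes and remains unsolved.

**From level $m$ to level $m+1$.** At this point, the unsolved cells of level $m$ are the heavy ones, and their values at $y_1,\dots,y_k$ are known. We declare them *open*. For $r=1,\dots,k$ we do the following.

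1. Use Lemma 5(ii) to obtain the values at $y_r$ of the children of all open cells.
2. Apply the $(r,k)$-test to the children of each open cell. If it succeeds, the cell is solved and we close it.
3. For each cell which is still open, test each child alone with its $r$ values. If one child is solved, subtract it from its parent to obtain the other child at all of $y_1,\dots,y_k$, and close the cell.

The children of solved or closed cells are known at every $y_j$, so step 1 costs one probe for each open cell. We stop when all cells are solved, and declare a failure if a heavy cell reaches level $M$.

**Lemma 7.** *After the search for the pivot, this procedure uses at most $T+C\ell+W$ probes, where $W$ is the total number of heavy cells at all levels.*

*Proof.* Let $u$ be a heavy cell whose children have loads $\kappa_0\le\kappa_1$. There are three cases.

- **Neither child is heavy.** Step 2 first succeeds at $r=\kappa_u-k+1$. This value lies between $1$ and $\kappa_0$, so step 3 has not succeeded earlier. We spend $\kappa_u-k+1$ probes and find $\kappa_u$ terms.
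- **One child is heavy.** Step 2 never succeeds, and step 3 solves the other child at $r=\kappa_0+1\le k$. We spend $\kappa_0+1$ probes and find $\kappa_0$ terms. The heavy child is left with $k$ known values.
- **Both children are heavy.** No test succeeds. We spend $k$ probes, and both children are left with $k$ known values.

In each case, the condition assumed at level $m$ holds again at level $m+1$. Now consider

$$\Phi=(\text{probes used})-(\text{terms found})-k\times(\text{heavy cells waiting to be split}).$$

Each of the at most $C\ell$ cells of level $0$ contributes at most $1$ to $\Phi$. Splitting a heavy cell changes $\Phi$ by $1$, $1$ and $0$ in the three cases. At the end no cell is waiting, and at most $T$ terms have been found. ∎

Step 2 is essential here. Without it, a fixed fraction of the $k$ values of the last heavy cell in each branch could be wasted.

### 3.7 Counting heavy cells

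For Theorem 2(a), we take $\ell=1$, $M=nV$ and $s_i=2^{(i-1)V}$. A cell of level $M$ then has at most one candidate, and every other level has at most $T/k$ heavy cells. Hence $W\le nVT/k$.

For Theorem 2(b), we draw $t$ uniformly from $\{0,\dots,R\}$, set $\ell=\ell_t$, and draw $x$ and $s$ uniformly. The vector $s$ alone does not separate terms evenly, because exponents which agree modulo a high power of two collide more often. Averaging over the size of $\ell$ compensates for this.

**Lemma 8.** *For any fixed $w$, the mean of $W$ is at most $27\,T/k+2^{R+3}CD^2$.*

*Proof.* A *block of level $m$* is the set of all terms of one component with a given value of $s\cdot e\bmod2^m$. We only consider non-empty blocks.

*Average over $x$ and $t$.* Fix $s$ and a block with $Z$ terms, and let $Y^2=Z(Z-1)/(k(k-1))$. The block is divided among $\ell$ cells. Since $\ell$ is a prime larger than $D$, two of its terms fall in the same cell with probability $1/\ell$. A heavy cell contains at least $k(k-1)$ ordered pairs of terms. The mean number of heavy cells in the block is thus at most $\min(\ell,Y^2/\ell)$. It follows that

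$$\mathbb E\,W\le\frac1{R+1}\,\mathbb E_s\sum_{\text{blocks}}g(Z),\qquad g(Z)=\sum_{t=0}^R\min\Big(\ell_t,\frac{Y^2}{\ell_t}\Big). \tag{5}$$

Summing geometric series, and using $k(k-1)\ge k^2/2$, we find

$$g(Z)\le2^{R+2}D,\qquad g(Z)\le\frac{9Z}k,\qquad g(Z)\le\frac{4Z(Z-1)}{k^2D}. \tag{6}$$

For the second bound, the terms with $2^tD\le Y$ sum to at most $4Y$, the others sum to at most $2Y$, and $Y\le\sqrt2\,Z/k$.

*Mean size of a block.* For $0\le v<V$, a *$v$-class* is the set of all terms of one component whose exponents have given residues modulo $2^v$. For a term $e$, let $n_v(e)$ be the size of its $v$-class, and define

$$\nu(e)=\max_{0\le v<V}2^vn_v(e).$$

Let $e'\neq e$ be in the same component, and let $2^v$ be the largest power of two dividing all entries of $e-e'$. Then $v<V$, and the two terms share a block of level $m$ with probability $\min(1,2^{v-m})$. The size $Z_m(e)$ of the block containing $e$ therefore satisfies

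$$\mathbb E_s\,[Z_m(e)-1]\le\sum_{v<V}2^{v-m}n_v(e)\le V\nu(e)\,2^{-m}. \tag{7}$$

We now divide the blocks in eq. (5) into three groups.

*First group: levels $m<V$.* There are at most $2^VC\le2DC$ such blocks. By the first bound in (6), they contribute at most $2^{R+3}CD^2$.

*Second group: levels $m\ge V$, with some term $e$ satisfying $2^m\le\nu(e)/(kV2^RD)$.* Such a block meets a $v$-class $\mathcal K$ for which

$$2^{m-v}\le\frac{|\mathcal K|}{kV2^RD}.$$

The value of $s\cdot e\bmod2^v$ is constant on $\mathcal K$, so this class meets at most $2^{m-v}$ blocks of level $m$. Summing over the allowed levels gives at most $2|\mathcal K|/(kV2^RD)$ blocks. For each of the $V$ values of $v$, the class sizes add up to $T$. The group thus has at most $2T/(k2^RD)$ blocks, and it contributes at most $8T/k$.

*Third group: all other blocks.* We charge $g(Z)/Z$ to each term of the block. A term $e$ is only charged at levels with $2^m>\nu(e)/(kV2^RD)$. Since $V^22^R\le2^{3R}$, at most $3R$ of these levels satisfy $2^m\le V\nu(e)/(kD)$, and each of them contributes at most $9/k$. For the higher levels, the third bound in (6) and eq. (7) give a mean total charge of at most

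$$\frac4{k^2D}\sum_{2^m>V\nu(e)/(kD)}V\nu(e)\,2^{-m}\le\frac8k.$$

Altogether, the sum over blocks has mean at most $(27R+16)\,T/k+2^{R+3}CD^2$. Dividing by $R+1$ proves the lemma. ∎

*Proof of Theorem 2.* Part (a) follows from Lemmas 4 and 7 and from $W\le nVT/k$. Part (b) follows from Lemmas 4, 7 and 8, because $C=O(nD^2)$, $2^R=O(\log D)$ and $\ell\le2^{R+1}D$. In case (b), a heavy cell at level $M$ requires two terms to share a block of that level. This has probability at most $T^22^{V-M}=O(T^2D\,2^{-M})$.

After the search for the pivot, the error-free run uses $O(kC\ell+MT)$ rays, probes and tests. Which tests are made depends only on the loads, and not on the points $y_j$. We can therefore add the probabilities in Lemmas 1, 2, 4 and 6, the last one for at most $N^{2k}$ ansätze in each test. This gives the stated failure probability. Each test solves at most $N^{2k}$ linear systems of size at most $2k$, which gives the running time. ∎

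## 4 Simple examples

In this section, we illustrate the two algorithms. The numbers follow from the formulas above and are not measurements.

### 4.1 A function of six variables

Let $n=6$, and let $P$ and $Q$ both have degree $D=100$ and $5\times10^5$ terms. Theorem 1 requires $2^{42}$ to divide $p-1$, which holds for the machine-size prime $29\cdot2^{57}+1$.

The algorithm of ref. [7], as presented in ref. [8], reconstructs at least $10^6$ univariate functions from $202$ probes each. This amounts to more than $2\times10^8$ probes.

Our search for a pivot goes beyond $K=2048$ with probability at most $(600/1024)(600/2048)<0.18$. Otherwise it uses fewer than $2.47\times10^6$ probes, and $C<4.1\times10^5$. With probability above $0.8$, the whole reconstruction thus takes fewer than $4.9\times10^6$ probes, wherever the terms are located.

### 4.2 A single cell

Let $k=3$ and consider a cell with four terms. Its first three values admit no fit with two terms, so it is split. If each child has two terms, the $(2,3)$-test succeeds after two more probes. The four terms are found from five values in total, while the method of section 3.3 would use nine.

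## 5 Optimality and range of application

In this section, we show that the leading term cannot be improved and discuss where the bounds are useful.

### 5.1 A lower bound

**Proposition 3.** *Let $p\ge7$ and $2\le T\le\min(N,p)$. Suppose that an algorithm uses at most $q$ probes, and reconstructs each function with $T$ terms and degree at most $D$ with probability at least $1/2$. Then*

$$q\ge(T-1)\Big(1+\frac{\log(N/T)}{\log p}\Big)-1.$$

*Proof.* Consider the functions with $Q=1$. Their number is

$$\binom N{T-1}(p-1)^{T-1}\ge\frac13\Big(\frac{Np}T\Big)^{T-1}.$$

For some fixed outcome of its random choices, the algorithm is correct on at least half of them. It can receive at most $p^q$ sequences of answers, so $6p^q\ge(Np/T)^{T-1}$. ∎

The coefficient of $T$ in Theorem 2 therefore tends to the optimal value as $k$ grows. Moreover, if $p=N^{O(k)}$ and $T\le N^{1-\eta}$ for a fixed $\eta>0$, an excess of order $T/k$ is unavoidable. In that regime, the term $27\,T/k$ is optimal up to a constant.

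### 5.2 Relation to other methods and limitations

With unlimited computing time, one can approach $T$ probes over a large field by trying all supports, at a cost of order $\binom{2N}{T}$. Theorem 2 replaces this search by searches of size $N^{2k}$, whose exponent does not depend on $T$.

For polynomials, interpolation on a geometric sequence is equivalent to syndrome decoding of a Reed–Solomon code. List decoding, recently made efficient up to capacity over prime fields [22], is therefore another way of going below $2T$. Its slack is a fixed fraction of the length of the code, so it does not give $(1+\epsilon)T$ when $T=o(N)$. We know of no earlier polynomial-time method with this leading term in the sparse regime, even for polynomials.

Our bounds concern a single function, and we do not claim that the same count holds when a list of functions shares its probes. The additive terms dominate when $T$ is small compared with $nD^2$, or with $nD^4\log D$ in Theorem 2(b). Theorem 1 is compatible with machine-size primes for the values of $n$ and $D$ in section 4.1. Theorem 2 is an asymptotic result, since it relies on exhaustive searches and on primes larger than $N^{2k}$. Neither algorithm has been implemented.

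## 6 Conclusions

We have shown that a sparse rational function with unknown monomials can be reconstructed from two probes per term in polynomial time, up to an additive cost bounded in terms of the degree and the number of variables. This removes a factor of the degree from the previous general bounds. By splitting the monomials into cells with almost no loss of information, we have further reduced the cost to $1+\epsilon$ probes per term, in polynomial time for fixed $\epsilon$ and any fixed number of variables. No algorithm can achieve a leading coefficient below one. Both methods only require the ability to evaluate the function, so they apply to any rational output of a dataflow graph.
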